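\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ga}{\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A Wirtinger presentation for Lauricella's $F_C$]
{A Wirtinger presentation for the complement\\
of the singular locus of Lauricella's $F_C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto and Kaneko found a presentation of the fundamental group of the
complement of the singular locus of Lauricella's $F_C$ in three variables.
Terasoma extended it to $n$ variables using Salvetti's complex. We give a
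short proof for all $n$ that uses only covering spaces and general position.
In logarithmic coordinates the group can be read off as for a knot diagram:
up to translation there is one generator, and there are two kinds of crossing.
\end{abstract}

\maketitle

\section{The theorem}

Let $n\ge2$, $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$. The complement of the
singular locus of Lauricella's hypergeometric function $F_C$ is
\[
X=\bigl\{x\in(\C^*)^n:\ \pm\sqrt{x_1}\pm\dots\pm\sqrt{x_n}\ne1
\text{ for all choices of signs}\bigr\}.
\]
We take $\frac1{2n^2}\one$ as base point and compose loops from left to right.
For $k\in[n]$, let $\ga_k$ be the loop that multiplies the $k$-th coordinate
by $e^{2\pi i\theta}$, $0\le\theta\le1$. Let $\ga_0$ be the loop $x=y\one$,
where $y$ runs along the real axis from $\frac1{2n^2}$ towards $\frac1{n^2}$,
goes once counterclockwise around $\frac1{n^2}$ on a small circle, and returns.
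Put $\ga_I=\prod_{k\in I}\ga_k$. Call a pair $(I,J)$ of subsets of $[n]$
\emph{admissible} if $I$ and $J$ are nonempty and disjoint and $I\cup J\ne[n]$.

\begin{theorem}
The group $\pi_1(X)$ has the presentation with generators
$\ga_0,\ga_1,\dots,\ga_n$ and relations
\begin{align}
[\ga_j,\ga_k]&=1 &&(j,k\in[n]),\tag{R1}\label{R1}\\
(\ga_0\ga_k)^2&=(\ga_k\ga_0)^2 &&(k\in[n]),\tag{R2}\label{R2}\\
[\ga_I\ga_0\ga_I^{-1},\,\ga_J\ga_0\ga_J^{-1}]&=1
&&((I,J)\text{ admissible}).\tag{R3}\label{R3}
\end{align}
\end{theorem}

For $n=3$ the admissible pairs are the pairs of distinct singletons, and this
is the main theorem of Goto and Kaneko \cite[Theorem 1.3]{GK}.

\subsection*{Previous work}
Kaneko \cite{K} proved the case $n=2$. For all $n$, Goto \cite{G} showed that
these loops generate $\pi_1(X)$ and satisfy \eqref{R1} and \eqref{R2}. Goto
and Kaneko proved by induction that they satisfy \eqref{R3}
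\cite[Theorem 1.2]{GK}. For $n=3$ they showed that no other relations are
needed. To do so they took a plane section, applied the Zariski--van Kampen
theorem at $21$ special lines of a pencil, and reduced the resulting relations
by hand.

Terasoma \cite{T} proved the theorem for all $n$, and his is the simplest
earlier proof that we know. He applies Salvetti's theorem \cite{S} to the
hyperplane arrangement obtained by putting $x_k=\xi_k^2$, and divides the
Salvetti complex by $\{\pm1\}^n$. He then classifies the cells of the
quotient and collapses a spanning subcomplex. This gives a presentation
indexed by chambers of the real arrangement and their faces, which he reduces
to the one above.

\subsection*{What is new}
The theorem is due to these authors; our contribution is the proof. It needs
neither Salvetti's theorem nor those of Zariski and van Kampen, and it uses no
result of the papers above. We pass to logarithmic coordinates and cut along
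the shadow that the singular locus casts when lit from $x=0$. Two things make
this short. The coordinate hyperplanes move to infinity, so only ordinary
crossings of two walls have to be considered. And the cut has a single face up
to translation, so there are no chambers to track and no redundant generators
to identify. Generation, validity of the relations and their completeness all
come from one computation. In Section~\ref{sec:more}, which is not needed for
the theorem, we also show that $2^n-n-2$ of the relations \eqref{R3} suffice.

Cutting along a shadow is Wirtinger's classical method for knot groups (see
\cite[Chapter 3]{R}). Yoshinaga \cite{Y} used cuts along real hypersurfaces to
present the groups of real line arrangements. Square-root coordinates are used
in \cite{GK,T}, and admissibility arises in Step~3 below from a linear
computation similar to the one in \cite[\S4.2]{T}.

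\section{Wirtinger's method}

Let $M$ be a smooth manifold with finitely many \emph{walls}. These are smooth
real hypersurfaces without boundary, closed as subsets of $M$, each with a
chosen positive side. Assume that
\begin{enumerate}
\item[(i)] wherever two or three walls meet, their normals are linearly
independent;
\item[(ii)] the complement $U$ of the walls is connected and simply connected.
\end{enumerate}
Take the base point in $U$. A point is \emph{simple} if it lies on exactly one
wall, and \emph{double} if it lies on exactly two. A \emph{face} is a
connected component of the set of simple points. For a face $a$, let
$\mu(a)\in\pi_1(M)$ be the class of a loop that crosses $a$ once, towards the
positive side, and otherwise stays in $U$. It is well defined by (ii), since
the crossing point can slide along $a$.

Near a double point, choose coordinates $(s,t,\dots)$ in which the walls are
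$s=0$ and $t=0$, with positive sides $s>0$ and $t>0$. Let $a_\pm$ be the face
containing $\{s=0,\ \pm t>0\}$, and $b_\pm$ the face containing
$\{t=0,\ \pm s>0\}$. The two routes from the quadrant $s,t<0$ to the quadrant
$s,t>0$ are homotopic, so
\begin{equation}\label{cross}
\mu(a_-)\,\mu(b_+)=\mu(b_-)\,\mu(a_+).
\end{equation}
The following fact is standard; we include its proof.

\begin{lemma}
The elements $\mu(a)$ and the relations \eqref{cross} form a presentation of
$\pi_1(M)$.
\end{lemma}

\begin{proof}
The points on three or more walls form a finite union of closed submanifolds
of codimension $3$. By general position, deleting them does not change
$\pi_1(M)$. So we may assume that $M$ is covered by open coordinate cubes, in
each of which the walls are at most two coordinate hyperplanes.

Let $\Gamma$ be the group with the stated presentation and
$\mu\colon\Gamma\to\pi_1(M)$ the natural map. Call a path $c$ \emph{generic}
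if its ends lie in $U$ and it meets the walls only in finitely many transverse
crossings at simple points. Listing the faces crossed, with exponent $\pm1$
according to the direction, gives $w(c)\in\Gamma$. Every based loop is
homotopic to a generic loop $c$. Moreover $[c]=\mu(w(c))$, since between
crossings $c$ can make a detour in $U$ to the base point. So $\mu$ is onto.

Every element of $\Gamma$ is $w(c)$ for some generic based loop $c$, so it
remains to show that $w(c)=1$ when $c$ is null-homotopic. A generic loop inside
one cube has $w=1$. Indeed, it traces a closed walk in the adjacency graph of
the regions of the cube, and this graph is a point, an edge, or a $4$-cycle
that reads \eqref{cross}. Now subdivide a null-homotopy $[0,1]^2\to M$ of $c$
into small squares, each mapped into a cube, with no vertex at a crossing of
$c$. Perturb it, fixing the boundary, so that all edges of the grid are
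generic. Then $w(c)$ is a product of conjugates of the boundary words of the
small squares, so $w(c)=1$.
\end{proof}

\section{Proof of the theorem}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and put
$e_I=\sum_{k\in I}e_k$.

\subsection*{Step 1: the walls}
For $z\in\C^n$ and $m\in\Z^n$ put
\[
\xi_k=e^{\pi iz_k},\qquad x_k=\xi_k^2,\qquad
f_m(z)=\sum_{k=1}^n(-1)^{m_k}\xi_k=f_0(z-m).
\]
Then $M=\{z\in\C^n: f_m(z)\ne1\text{ for all }m\}$ covers $X$, with deck group
$\Z^n$ acting by translations. As walls we take
\[
V_m=\{z\in M: f_m(z)\in[1,\infty)\},
\quad\text{with positive side }\Im f_m>0.
\]
These depend only on $m$ modulo $2$. They are closed in $M$, and have no
boundary because $f_m\ne1$ on $M$.

In the local coordinates $\xi$ the $f_m$ are linear forms, and
\begin{equation}\label{indep}
\text{any two or three of the $f_m$ that are distinct up to sign are linearly
independent.}
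\end{equation}
Indeed, once the coefficient of $\xi_1$ is normalized to $1$, this only says
that no three vertices of a cube are collinear. Opposite forms give disjoint
walls, so (i) holds.

The set $B=\{z:|\xi_k|<1/n\text{ for all }k\}$ is a product of half-planes and
lies in $U$. Translation by $i\tau\one$, $\tau\ge0$, multiplies $\xi$ by
$e^{-\pi\tau}$. It therefore maps $U$ into itself, and it carries any compact
subset of $U$ into $B$ as $\tau$ grows. This proves (ii). We take the base
point $z^*\in B\cap i\R^n$ lying over that of $X$.

\subsection*{Step 2: the faces}
Define the \emph{sheets}
\[
W_m=\{z\in V_m: |\Re z_k-m_k|<1\text{ for all }k\}=W_0+m\qquad(m\in\Z^n).
\]
The $k$-th term of $f_m$ is a negative real number exactly when $\Re z_k-m_k$
is an odd integer. So the sheets $W_{m'}$ with $m'\equiv m\pmod 2$ are
disjoint open subsets of $V_m$, and they cover the points of $V_m$ where no
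term of $f_m$ is negative real. Changing the sign of a negative term increases
a sum:
\begin{equation}\label{flip}
\begin{gathered}
\text{if $z\in V_m$ and the $k$-th term of $f_m(z)$ is negative real,}\\
\text{then $f_{m+e_k}(z)>f_m(z)$, and so $z\in V_{m+e_k}$.}
\end{gathered}
\end{equation}
Hence every point of a wall lies in a sheet: choose the wall through it for
which $f_m(z)$ is largest. A simple point lies in exactly one sheet. Thus the
sets $A_m$ of simple points of $W_m$ partition the set of all simple points
into relatively open subsets.

We claim that each $A_m$ is nonempty and connected, so that \emph{the faces
are exactly the $A_m$}. By translation we may take $m=0$. On the region
$\{|\Re z_k|<1\text{ for all }k\}$ we use the global coordinate
$\xi=u+iv\in(\C\setminus(-\infty,0])^n$. Then $A_0$ is the open subset of the
hyperplane $\sum v_k=0$ defined by
\[
\sum u_k>1,\qquad \xi_k\notin(-\infty,0]\ \text{ for all }k,\qquad
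f_m\notin[1,\infty)\ \text{ for all forms }f_m\ne\pm f_0 .
\]
It contains the point $\xi=\frac1{n-1}\one$, which can be reached from any
other point of $A_0$ in three moves.
\begin{itemize}
\item Perturb $v$ so that no nonempty proper subsum of $\sum v_k$ vanishes.
Now all the $\xi_k$, and all the forms $f_m\ne\pm f_0$, take non-real values.
\item Fix $v$ and move $u$ along a segment to $\frac1{n-1}\one$. These values
stay non-real, and $\sum u_k$ stays greater than $1$.
\item Fix $u$ and shrink $v$ linearly to $0$. During this move $\Re\xi_k>0$,
and $\Re f_m\le\frac{n-2}{n-1}<1$ for all forms $f_m\ne f_0$.
\end{itemize}
This proves the claim. Write $g_m=\mu(A_m)$.

\subsection*{Step 3: the crossings}
After a translation, a double point $p$ lies in $W_0$. Its other wall is
$V_{e_D}$ for some $D\subset[n]$. Here $D\ne\emptyset$, and $D\ne[n]$ because
$f_{\one}=-f_0$. The difference
\begin{equation}\label{diff}
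f_0-f_{e_D}=2\sum_{k\in D}\xi_k
\end{equation}
is real at $p$. Near $p$, each $\Im\xi_k$ has the same sign as $\Re z_k$.
There are two cases.

\smallskip
(a) \emph{Some $\xi_k$ with $k\in D$ is real at $p$.} Then $\Re z_k=0$ and
$\xi_k>0$, so the $k$-th term of $f_{e_D}$ is negative. By \eqref{flip}, $p$
lies on $V_{e_D+e_k}$. As $p$ is double, this wall is $V_0$, so $D=\{k\}$.
Take $s=\Im f_0$ and $t=\Im f_{e_k}$. Near $p$, the wall $s=0$ lies in $W_0$.
On the wall $t=0$ we have $s=2\Im\xi_k$ by \eqref{diff}, so its half $\pm s>0$
lies in $W_{\pm e_k}$. Relation \eqref{cross} reads $g_0g_{e_k}=g_{-e_k}g_0$.

\smallskip
(b) \emph{No $\xi_k$ with $k\in D$ is real at $p$.} Write $D=I\sqcup J$, with
$\Im\xi_k>0$ for $k\in I$ and $\Im\xi_k<0$ for $k\in J$. Since \eqref{diff} is
real, both sets are nonempty, so $(I,J)$ is admissible. Near $p$ the two walls
lie in $W_0$ and $W_{e_I-e_J}$. Relation \eqref{cross} reads
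$[g_0,g_{e_I-e_J}]=1$.

\smallskip
Every $k$ occurs in (a), and every admissible pair occurs in (b). For (a) take
$\xi_k=1$; for (b) take $\xi_k=i/|I|$ on $I$ and $\xi_k=-i/|J|$ on $J$. In both
cases set the remaining coordinates equal to $3$. Then $f_0$ and $f_{e_D}$ are
real and greater than $1$. By \eqref{indep}, a small perturbation keeps these
two real and makes all forms other than $\pm f_0,\pm f_{e_D}$ non-real. This
gives a double point of the required kind.

By the Lemma, $\pi_1(M)$ is generated by the $g_m$, $m\in\Z^n$, with defining
relations
\begin{align}
g_m\,g_{m+e_k}&=g_{m-e_k}\,g_m &&(m\in\Z^n,\ k\in[n]),\label{Wa}\\
[g_m,\,g_{m+e_I-e_J}]&=1 &&(m\in\Z^n,\ (I,J)\text{ admissible}).\label{Wb}
\end{align}

\subsection*{Step 4: back to $X$}
The loops $\ga_1,\dots,\ga_n$ lie on the torus
$|x_1|=\dots=|x_n|=\frac1{2n^2}$ in $X$, so they commute. The loop
$\ga^m=\ga_1^{m_1}\cdots\ga_n^{m_n}$ lifts to a path in $B\subset U$ from
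$z^*$ to $z^*+m$. Hence $m\mapsto\ga^m$ splits the exact sequence
$1\to\pi_1(M)\to\pi_1(X)\to\Z^n\to1$. Since $A_m=A_0+m$, we obtain
\[
\pi_1(X)=\pi_1(M)\rtimes\Z^n,\qquad g_m=\ga^mg_0\ga^{-m}.
\]
The loop $\ga_0$ lifts to the loop $\xi=\sqrt y\,\one$ in the region
$|\Re z_k|<1$. Along it $f_0=n\sqrt y$ crosses $[1,\infty)$ once, upwards,
while every other form has real part at most $(n-2)\Re\sqrt y<1$. So
$\ga_0=g_0$.

Thus $\pi_1(X)$ is generated by $\ga_0,\dots,\ga_n$, with defining relations
\eqref{R1}, \eqref{Wa} and \eqref{Wb}, where $g_m$ stands for
$\ga^m\ga_0\ga^{-m}$. Changing $m$ only conjugates a relation, so one value of
$m$ suffices for each. With $m=0$, relation \eqref{Wa} is
$\ga_0\ga_k\ga_0\ga_k^{-1}=\ga_k^{-1}\ga_0\ga_k\ga_0$, which is \eqref{R2}.
With $m=e_J$, relation \eqref{Wb} is $[g_{e_J},g_{e_I}]=1$, which is
\eqref{R3}. \qed

\section{Two consequences}\label{sec:more}

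Up to exchanging $I$ and $J$ there are $\frac12(3^n-3\cdot2^n+3)$ relations
\eqref{R3}. Only $2^n-n-2$ of them are needed.

\begin{corollary}
For each $D\subset[n]$ with $2\le|D|\le n-1$, choose one admissible pair
$(I,J)$ with $I\cup J=D$. The theorem remains true if \eqref{R3} is imposed
only for the chosen pairs.
\end{corollary}

\begin{proof}
In the group so presented put $g_m=\ga^m\ga_0\ga^{-m}$; then \eqref{Wa} holds.
We prove \eqref{R3} for all splittings of $D$ by induction on $|D|$. For
$|D|=2$ there is only one splitting, up to order. Now let
$D=I\sqcup J\sqcup\{k\}$ with $I,J\neq\emptyset$. By induction $g_{e_J}$
commutes with $g_{e_I}$, and
$g_{e_I-e_k}=g_{e_I}g_{e_I+e_k}g_{e_I}^{-1}$ by \eqref{Wa}. Therefore
\[
[g_{e_I+e_k},g_{e_J}]=1\iff[g_{e_I-e_k},g_{e_J}]=1
\iff[g_{e_I},g_{e_J+e_k}]=1,
\]
where the last step is conjugation by $\ga_k$. So we may move one element from
one part to the other, provided both stay nonempty. For $|D|\ge3$ such moves
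connect all splittings of $D$.
\end{proof}

\begin{remark}
Goto and Kaneko also present, for $n=3$, the group of the arrangement
complement $\widetilde X=M/(2\Z)^n$ \cite[\S5.3]{GK}. Step~4 gives
$\pi_1(\widetilde X)=\pi_1(M)\rtimes(2\Z)^n$ for every $n$. So this group is
generated by the $\lambda_k=\ga_k^2$ and the $g_m$ with $m\in\{0,1\}^n$. Its
defining relations are $[\lambda_j,\lambda_k]=1$ together with \eqref{Wa} and
\eqref{Wb} for $m$ modulo $2$, where $g_{m+2l}$ stands for
$\lambda^lg_m\lambda^{-l}$. When $m_k=0$, the relations \eqref{Wa} at $m$ and
$m+e_k$ become
\[
\lambda_k\,g_m\,g_{m+e_k}=g_{m+e_k}\,\lambda_k\,g_m
=g_m\,g_{m+e_k}\,\lambda_k .
\]
For $n=3$ there are $12$ such cyclic relations. The $24$ relations
$[g_m,g_{m+e_j-e_k}]=1$ with $j<k$ fall into $12$ equivalent pairs: by
\eqref{Wa}, conjugation by $g_{m+e_j}$ carries the relation at $m+e_j+e_k$ to
the relation at $m$. Keeping one from each pair gives the $11$ generators and
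$3+12+12=27$ relations of \cite{GK}.
\end{remark}

\begin{thebibliography}{GK}

\bibitem[G]{G} Y.~Goto,
\emph{The monodromy representation of Lauricella's hypergeometric function
$F_C$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016),
1409--1445.

\bibitem[GK]{GK} Y.~Goto and J.~Kaneko,
\emph{The fundamental group of the complement of the singular locus of
Lauricella's $F_C$}, J. Singul. \textbf{17} (2018), 295--329, with errata on
the journal's website; arXiv:1710.09594.

\bibitem[K]{K} J.~Kaneko,
\emph{Monodromy group of Appell's system $(F_4)$},
Tokyo J. Math. \textbf{4} (1981), 35--54.

\bibitem[R]{R} D.~Rolfsen,
\emph{Knots and Links}, Publish or Perish, 1976.

\bibitem[S]{S} M.~Salvetti,
\emph{Topology of the complement of real hyperplanes in $\C^N$},
Invent. Math. \textbf{88} (1987), 603--618.

\bibitem[T]{T} T.~Terasoma,
\emph{Fundamental group of non-singular locus of Lauricella's $F_C$},
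arXiv:1803.06609 (2018).

\bibitem[Y]{Y} M.~Yoshinaga,
\emph{Minimal stratifications for line arrangements and positive homogeneous
presentations for fundamental groups}, arXiv:1105.1857 (2011).

\end{thebibliography}

\end{document}
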